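\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\wt}{\mathrm{wt}}
\begin{document}

\begin{center}
{\LARGE\bf The number of bosons in the\\[2mm] deformed Wakimoto construction}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every level $k$ and every $q$ that is not a root of unity, we find the least number of free bosons that realize the $su(2)_k$ quantum current algebra with positive energy on an even momentum lattice. It is one for $k=1$. It is two for $k=2,4,-2,-\frac12,-\frac43$ and for $q^{2k+2}=-1$. At all other levels the three bosons of the deformed Wakimoto construction are necessary. The level $q^{2k+2}=-1$ has no counterpart at $q=1$, and there one boson and the even modes of a second one suffice.
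\end{abstract}

\section{Introduction}

A free field realization turns the matrix elements of a quantum affine algebra into Wick contractions. Each additional boson makes such a computation longer, and it enlarges the Fock space from which the irreducible modules must be extracted. One would therefore like to know how few bosons are enough.

At level one the $su(2)_k$ quantum current algebra (QCA) needs a single boson \cite{FJ}. For general $k$, the Wakimoto construction \cite{Wak} was deformed with three bosons by Abada, Bougourzi and El Gradechi \cite{ABG}, by Matsuo \cite{Mat} and by Shiraishi \cite{Shi}. These formulas were compared within a common ansatz in \cite{Bou} and extended to $sl_N$ in \cite{AOS}. Later came three-boson realizations in which one current is a single vertex operator \cite{Har,BBF}. They deform the inverse Hamiltonian reduction of Semikhatov and Adamovi\'c \cite{Sem,Ad2}. Two bosons are known to be enough at $k=2$, through the Drinfeld coproduct \cite{DF}, at $k=-\frac12$ \cite{Koy,JKM}, and at $k=-2$ \cite{FR}. We also recall a two-boson construction at $k=4$, but we cannot give a reference for it. We verify one below and claim no priority. To our knowledge, neither a complete list of such levels nor a proof that the third boson is needed elsewhere has been given.

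Our aim is to supply both. Let $N(k)$ be the least number of bosons, in the sense defined in section 2. We prove that
\begin{equation}\label{main}
N(k)=\begin{cases}
1 & \text{if } q^{2k}=q^2,\\
2 & \text{if } q^{2k}\in\{q^4,\,q^8,\,q^{-4},\,-q^{-2}\},\ \text{ or } q^{4k}=q^{-2},\ \text{ or } q^{6k}=q^{-8},\\
3 & \text{otherwise.}
\end{cases}
\end{equation}
Thus the number of bosons in \cite{ABG} is lowered wherever this is possible, and is shown to be optimal everywhere else. Two of the realizations appear to be new. The one at $k=-\frac43$ is a quantum analogue of a construction of Adamovi\'c \cite{Ad1}. The one at $q^{2k+2}=-1$ exists only for $q\ne1$.

In section 2 we recall the QCA and say what a realization is. In section 3 we construct realizations with the numbers of bosons listed in (\ref{main}). In section 4 we show that these numbers cannot be reduced. In section 5 we draw some consequences and state what is left open.

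\section{The $su(2)_k$ quantum current algebra and its realizations}

Let $q\in\mathbb C^\times$ not be a root of unity. The level enters through $C=q^k$, which may be any nonzero complex number. We put
\[
s=q^2,\qquad \rho=sC^2=q^{2k+2},\qquad g(x)=\frac{s-x}{1-sx},\qquad \delta(x)=\sum_{n\in\Z}x^n ,
\]
where $g(x)^{\pm1}$ is expanded in powers of $x$. The QCA $\U$ is generated by the modes of
\[
E(z)=\sum_{n\in\Z}E_nz^{-n},\quad F(z)=\sum_{n\in\Z}F_nz^{-n},\quad
\Psi(z)=\sum_{n\ge0}\Psi_nz^{-n},\quad \Phi(z)=\sum_{n\le0}\Phi_nz^{-n},
\]
with $\Psi_0=K=\Phi_0^{-1}$. The $\Psi_n$ commute with each other, as do the $\Phi_n$, and
\begin{gather}
\Psi(z)\Phi(w)=\frac{g(w/Cz)}{g(Cw/z)}\,\Phi(w)\Psi(z),\label{r1}\\
\Psi(z)E(w)=g(w/Cz)E(w)\Psi(z),\qquad E(z)\Phi(w)=g(w/z)\Phi(w)E(z),\label{r2}\\
\Psi(z)F(w)=g(w/z)^{-1}F(w)\Psi(z),\qquad F(z)\Phi(w)=g(Cw/z)^{-1}\Phi(w)F(z),\label{r3}\\
[E(z),F(w)]=\frac{\delta(Cw/z)\Psi(w)-\delta(Cz/w)\Phi(z)}{q-q^{-1}},\label{r4}\\
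(z-sw)E(z)E(w)+(w-sz)E(w)E(z)=0,\label{r5}\\
(z-w/s)F(z)F(w)+(w-z/s)F(w)F(z)=0.\label{r6}
\end{gather}
This is the algebra of \cite{ABG}, with factors $z$ and $C^{1/2}$ absorbed into the currents. The substitution $E(z)\to E(-z)$, $\Phi(z)\to\Phi(-z)$ changes the sign of $C$, so only $\rho$ matters. The Chevalley generators of $\U$ are $K^{\pm1}$, the raising operators $E_0$, $F_1K^{-1}$ and the lowering operators $F_0$, $KE_{-1}$ \cite{Dri}.

Let ${\cal F}_N$ be the Fock space of the oscillators $[a^i_m,a^j_n]=m\delta^{ij}\delta_{m+n,0}$, $1\le i,j\le N$. A \emph{boson} $X$ is a family $(X_n)_{n\neq0}$ in which $X_n$ is a linear combination of $a_n^1,\dots,a_n^N$. We write
\[
X(z)=\exp\Bigl(\sum_{n>0}\frac{X_{-n}}nz^n\Bigr)\exp\Bigl(-\sum_{n>0}\frac{X_n}nz^{-n}\Bigr),\qquad
[X_n,Y_{-n}]=n\br XY_n\quad(n>0).
\]
Any $N\times N$ table of brackets is realized on ${\cal F}_N$: take the standard creation operators and solve for the annihilation operators. When $\br XY$ is given as a function of $s,C,\rho$, we obtain $\br XY_n$ by raising these variables to the power $n$. For a sum of monomials $\br XY=\sum_a m_a\,a$ this gives
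\[
X(z)Y(w)=\prod_a(1-aw/z)^{m_a}\,\no{X(z)Y(w)} .
\]
Passing to $X(uz)$ and $Y(vw)$ multiplies the bracket by $v/u$. We shall repeatedly use that, for a rational function $f$ with simple poles $a\ne0$,
\begin{equation}\label{res}
(\text{expansion of $f$ at }0)-(\text{expansion of $f$ at }\infty)=\sum_a\delta(x/a)\lim_{y\to a}(1-y/a)f(y).
\end{equation}

The zero modes of $N$ bosons span an $N$-dimensional complex space with a nondegenerate symmetric form. Let $\Lambda$ be a finitely generated subgroup of this space on which the form is integral and even. Choose homomorphisms $\ell,\wt:\Lambda\to\Z$, with $\wt$ onto, and put $Q(\lambda)=\frac12(\lambda,\lambda)+\ell(\lambda)$. The term $\ell$ allows for a background charge and a shifted vacuum. The space
\[
V={\cal F}_N\otimes\mathbb C[\Lambda]=\bigoplus_{m,n}V_{m,n}
\]
is graded by the \emph{weight} $m=\wt(\lambda)$ and the \emph{degree} $n=(\text{oscillator degree})+Q(\lambda)$. A \emph{realization with $N$ bosons} is an action of $\U$ on $V$ such that:
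\begin{itemize}
\item[(a)] $K=\kappa s^m$ on $V_{m,n}$ for a constant $\kappa$, and the $j$-th mode of each current lowers the degree by $j$;
\item[(b)] the degree is bounded below, and each $V_{m,n}$ is finite dimensional;
\item[(c)] each current is a finite sum of vertex operators, that is, of exponentials $X(z)$ times zero mode operators $e^\lambda\mapsto {\rm const}(\lambda)\,z^{Q(\lambda+\mu)-Q(\lambda)}e^{\lambda+\mu}$.
\end{itemize}
In \cite{ABG} the two currents carry opposite null momenta, so $N=3$ and $\Lambda=\Z$ with the zero form. In \cite{FJ}, $N=1$ and $\Lambda$ is the root lattice $A_1$. In terms of $\rho$, the result (\ref{main}) reads as follows.

\medskip\noindent{\bf Theorem.} {\it A realization with three bosons exists at every level. One with a single boson exists if and only if $\rho=s^2$. One with at most two bosons exists if and only if $\rho\in\{s^2,s^3,s^5\}$ or
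\begin{equation}\label{four}
\rho s=1,\qquad\text{or}\quad \rho=-1,\qquad\text{or}\quad \rho^2=s,\qquad\text{or}\quad \rho^3s=1 .
\end{equation}}
The ``only if'' parts do not use condition (c).

\section{The realizations with three and with two bosons}

\subsection{Realizations on a null lattice}

Take $\Lambda=\Z$ and $Q=0$. Let $|m\rangle$ be the vacuum of weight $m$, and let $D$ be the shift $|m\rangle\mapsto|m+1\rangle$, so that $KD=sDK$. Introduce two bosons with
\begin{equation}\label{XY}
\br XX=1-s,\qquad \br YY=(1+\rho)(s-s^{-1}),\qquad \br XY=\br YX=0 .
\end{equation}
Define a creation exponential $\Phi^\circ$ and an annihilation exponential $\Psi^\circ$ by
\[
\no{X(Cz)X(Csz)Y(z)}=\Phi^\circ(Csz)\Psi^\circ(z),
\]
and put
\[
W_+(z)=\no{X(Cz)^{-1}\Psi^\circ(z)},\qquad W_-(z)=\no{X(z/C)^{-1}\Phi^\circ(z/C)} .
\]
Then $\no{W_+(z)W_-(\rho z)}=Y(z)$. The currents are
\begin{equation}\label{cur}
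\begin{gathered}
\Psi(z)=K\Psi^\circ(z),\qquad \Phi(z)=K^{-1}\Phi^\circ(z),\qquad E(z)=X(z)D,\\
F(z)=cD^{-1}\bigl(KW_+(z)+sK^{-1}W_-(z)+T(z)\bigr),\qquad c=\frac1{(1-s)(q-q^{-1})}.
\end{gathered}
\end{equation}
Here $T(z)$ is a linear combination, with constant coefficients, of exponentials $U(z)$ such that
\begin{equation}\label{U}
\br XU=\br UX=0,\qquad \br YU=s-s^{-1},\qquad \br UY=\rho(s-s^{-1}).
\end{equation}
We claim that (\ref{cur}) satisfies the QCA provided that
\begin{equation}\label{TT}
\Bigl[(z-w/s)T(z)T(w)+(1-s)(1-s\rho)\,z\,\delta(w/\rho z)\,Y(z)\Bigr]+\bigl[z\leftrightarrow w\bigr]=0 .
\end{equation}
This ansatz is the deformed inverse reduction of \cite{Har,BBF}, and (\ref{TT}) is a form of the deformed Virasoro relation \cite{SKAO}. We check the claim directly, because we need it for every value of $\rho$.

From (\ref{XY}) and (\ref{U}) we get, for $B=W_+,W_-,U$,
\begin{equation}\label{cartan}
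\begin{gathered}
\br{\Psi^\circ}{\Phi^\circ}=(C-C^{-1})(s-s^{-1}),\qquad C\br{\Psi^\circ}X=\br X{\Phi^\circ}=s^{-1}-s,\\
C\br{\Psi^\circ}B=\br B{\Phi^\circ}=C(s-s^{-1}).
\end{gathered}
\end{equation}
Together with $KD=sDK$, these are the relations (\ref{r1})--(\ref{r3}). Relation (\ref{r5}) holds because $(z-sw)X(z)X(w)=(z-w)\no{X(z)X(w)}$. Next, $X$ commutes with $T$, while
\[
\br X{W_+}=\br{W_-}X=C(s-1),\qquad \br{W_+}X=\br X{W_-}=C^{-1}(s^{-1}-1).
\]
Hence (\ref{res}) gives
\[
[E(z),F(w)]=c(1-s)\Bigl(\delta(Cw/z)K\no{X(z)W_+(w)}-\delta(Cz/w)K^{-1}\no{X(z)W_-(w)}\Bigr),
\]
which is (\ref{r4}).

For (\ref{r6}), let $A,B$ run over the terms $KW_+$, $sK^{-1}W_-$ and $U$ of $F$, labelled $+$, $-$ and $U$. With $x=w/z$, write
\[
(z-w/s)\,D^{-1}A(z)\,D^{-1}B(w)=zS_{AB}(x)\,D^{-2}\no{A(z)B(w)} .
\]
One finds
\begin{gather*}
S_{\pm\pm}=s^{\mp1}(1-x),\qquad S_{\pm U}=s^{\mp1}-x,\qquad S_{U\pm}=1-s^{\mp1}x,\\
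S_{+-}=\frac{(1-sx)(1-sx/\rho)}{s(1-x/\rho)},\qquad S_{-+}=\frac{(s-x)(1-\rho x/s)}{1-\rho x}.
\end{gather*}
In each case $S_{AB}(x)=-xS_{BA}(1/x)$. By (\ref{res}), only poles can therefore contribute to (\ref{r6}). The pole of $S_{+-}$ at $x=\rho$ produces the $\delta$-term displayed in (\ref{TT}), and the pole of $S_{-+}$ produces its image under $z\leftrightarrow w$. This proves the claim.

We now give four solutions of (\ref{TT}).

\medskip\noindent\emph{(i) Any level, three bosons.} Let $Z_1$ be a third boson that obeys (\ref{U}) and has $\br{Z_1}{Z_1}=1-s^{-1}$. Define $Z_2$ by $\no{Z_1(z)Z_2(\rho z)}=Y(z)$. It also obeys (\ref{U}). Put
\begin{equation}\label{model}
T=b_1Z_1+b_2Z_2,\qquad b_1b_2=s .
\end{equation}
The functions $S$ for these terms are
\begin{equation}\label{S12}
S_{11}=S_{22}=1-x,\qquad S_{12}(x)=-xS_{21}(1/x)=\frac{(1-sx)(1-x/s\rho)}{1-x/\rho}.
\end{equation}
The pole of $S_{12}$ contributes $b_1b_2(1-s^{-1})(1-s\rho)\,z\,\delta(w/\rho z)Y(z)$, which cancels the $\delta$-term in (\ref{TT}).

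\medskip\noindent\emph{(ii) $\rho s=1$.} The $\delta$-terms vanish, and we take $T=0$.

\medskip\noindent\emph{(iii) $\rho=-1$.} Now $\br YY_n=0$ for odd $n$, so we may set $Y_n=0$ for all odd $n$. We take $T=0$. The two $\delta$-terms have the same support $w=-z$, and their sum is proportional to $z\,\delta(-w/z)\bigl(Y(z)-Y(-z)\bigr)=0$.

\medskip\noindent\emph{(iv) $\rho^2=s$ or $\rho^3s=1$.} Define a boson $W$ by
\begin{equation}\label{W}
W_{-n}=\frac{Y_{-n}}{1+\rho^n},\qquad W_n=\frac{Y_n}{1+\rho^{-n}}\qquad(n>0).
\end{equation}
It obeys (\ref{U}), and
\[
\no{W(z)W(\rho z)}=Y(z),\qquad \br WW=\frac{s-s^{-1}}{1+\rho^{-1}} .
\]
In both cases
\[
S_{WW}(x)=\frac{(1-x)(1-\rho^2x)(1-\rho^{-2}x)}{(1-\rho x)(1-\rho^{-1}x)}=-xS_{WW}(1/x).
\]
Thus $T=bW$ solves (\ref{TT}) when $b^2(1-\rho^3)(1-\rho^{-1})/(1+\rho)=-(1-s)(1-s\rho)$. In both cases this means $b^2=s(1+\rho)^2/\rho$.

\medskip
Solutions (ii)--(iv) involve only $X$ and $Y$. They give two-boson realizations at all the levels (\ref{four}).

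\subsection{Realizations on a definite lattice}

For $\rho=s^2$ we have the realization of \cite{FJ}. For $\rho=s^3$ we take two copies of it, on $A_1\oplus A_1$, and apply the Drinfeld coproduct \cite{DF}:
\begin{gather*}
E(z)\mapsto E(z)\otimes1+\Phi(z)\otimes E(qz),\qquad F(z)\mapsto F(qz)\otimes\Psi(z)+1\otimes F(z),\\
\Psi(z)\mapsto\Psi(qz)\otimes\Psi(z),\qquad \Phi(z)\mapsto\Phi(z)\otimes\Phi(qz).
\end{gather*}

For $\rho=s^5$, let $C=s^2$ and let $\Lambda=A_2$, with simple roots $\alpha,\beta$ and $\ell=0$. We twist $\mathbb C[\Lambda]$ so that $e^\alpha e^\beta=-e^\beta e^\alpha$ and $e^\alpha e^{-\alpha}=e^\beta e^{-\beta}=1$. Let $\partial_\mu e^\lambda=(\mu,\lambda)e^\lambda$ and $K=s^{\partial_{\alpha+\beta}}$. In this subsection $X$ and $A$ are two bosons with
\[
\br XX=1+s^{-1},\qquad \br XA=\br AX=-\sigma,\qquad \br AA=(s+s^{-1})\sigma,
\]
where $\sigma=s+1+s^{-1}$. Put $R_{\pm n}=-s^{2n}X_{\pm n}-s^nA_{\pm n}$ for $n>0$, and
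\begin{align*}
P_1(z)&=X(z)\,e^\alpha z^{1+\partial_\alpha},& P_2(z)&=\no{X(z)A(z)}\,e^\beta z^{1+\partial_\beta},\\
G_0(z)&=R(z)\,e^{-\beta}z^{1-\partial_\beta},& G_\pm(z)&=\no{R(z)A(s^{\pm1}z)}\,e^{-\alpha}z^{1-\partial_\alpha}s^{\pm\partial_{\beta-\alpha}} .
\end{align*}
The currents are
\begin{gather*}
E=P_1+P_2,\qquad F=q^3G_++(q+q^{-1})G_0+q^{-3}G_-,\\
\Psi(z)=K\no{X(s^2z)A(sz)R(z)},\qquad \Phi(z)=K^{-1}\no{X(z)A(sz)R(s^2z)} .
\end{gather*}

To verify this, put $H_{\pm n}=(s^n+s^{-n})X_{\pm n}+A_{\pm n}$. The only oscillators in $\Psi$ are $(s^{-n}-s^n)H_n$, and the only ones in $\Phi$ are $s^{2n}(s^{-n}-s^n)H_{-n}$, with $n>0$. The brackets of $H$ with $A$, $X$, $R$, $H$ are $0$, $s^{-2}$, $-1$, $s^{-2}(s+s^{-1})$, in either order. This gives (\ref{cartan}) for the terms of $E$ and $F$, and hence (\ref{r1})--(\ref{r3}).

For the other relations write $B(z)B'(w)=\{B,B'\}\no{B(z)B'(w)}$, where normal ordering moves the factors $e^\mu$ to the left without changing their order. Then
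\begin{gather*}
\{P_1,P_1\}=(z-w)(z-w/s),\qquad \{P_1,P_2\}=\{P_2,P_1\}=\frac1{z-sw},\\
\{P_2,P_2\}=\frac{(z-w)(z-s^2w)(z-s^{-2}w)}{z-sw},\\
\{P_1,G_\pm\}=\frac1{(z-s^{\pm1}w)(z-s^{\pm2}w)},\qquad \{P_2,G_0\}=\frac1{(z-sw)(z-w/s)},\\
\{P_1,G_0\}=z-w,\qquad \{P_2,G_\pm\}=z-s^{\pm3}w,\\
\{G_0,G_0\}=s^{\mp3}\{G_\pm,G_\pm\}=(z-w)(z-sw),\\
\{G_+,G_-\}=\frac{s^3(z-sw)(z-s^{-3}w)(z-s^{-4}w)}{z-w/s},\qquad \{G_-,G_+\}=s^{-3}(z-s^3w)(z-s^4w),\\
s^3\{G_+,G_0\}=\{G_0,G_-\}=\frac{z-sw}{(z-w/s)(z-s^{-2}w)},\qquad \{G_0,G_+\}=s^{-3}\{G_-,G_0\}=\frac1{z-s^2w}.
\end{gather*}
The products $G(w)P(z)$ give the same rational functions as $P(z)G(w)$. With the signs from the twisting, (\ref{r5}) holds term by term. Relation (\ref{r6}) does too, apart from the poles at $z=s^{\pm2}w$. These cancel because $\no{G_+(s^{-2}w)G_0(w)}=-\no{G_0(s^{-2}w)G_-(w)}$ and $q^3s^{-3}=q^{-3}$. In $[E(z),F(w)]$ the poles at $z=s^{\pm1}w$ cancel, since
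\[
\no{P_1(s^{\pm1}w)G_\pm(w)}=\no{P_2(s^{\pm1}w)G_0(w)},\qquad
\frac{q^{\pm3}}{s^{\pm1}-s^{\pm2}}+\frac{q+q^{-1}}{s^{\pm1}-s^{\mp1}}=0 .
\]
The remaining poles, at $z=s^{\pm2}w$, have coefficients $q^{\pm3}/(s^{\pm2}-s^{\pm1})=\pm1/(q-q^{-1})$ and give (\ref{r4}).

All the existence statements of the theorem are now established.

\section{The necessity of the third boson}

Consider a realization with $N\le2$. By (b), the form on $\Lambda$ is positive semidefinite, $\ell$ vanishes on its radical, and $\wt$ is injective on the radical. Suppose that the radical is nonzero. The lattice $\ker\wt$ is positive definite, and its orthogonal complement in the zero mode space is nondegenerate and contains a nonzero null vector. This complement has dimension at least two, so $N=2$ and $\ker\wt=0$. There are thus only two possibilities:
\begin{itemize}
\item $N=2$, $\Lambda=\Z$ and $Q=0$;
\item $\Lambda$ is positive definite, of rank at most $N$.
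\end{itemize}

\subsection{The null lattice}

In the first case $\dim V_{m,n}=p_2(n)$, where $\sum_np_2(n)t^n=\prod_{j>0}(1-t^j)^{-2}$. The following statement applies.

\medskip\noindent{\bf Proposition.} {\it Let $V=\bigoplus_{m\in\Z,\,n\ge0}V_{m,n}$ be a $\U$-module satisfying {\rm(a)}. Suppose that, for all $m$ in a half-line, $\dim V_{m,0}=1$ and $\dim V_{m,n}\le p_2(n)$ for every $n$. Then one of the equations {\rm(\ref{four})} holds.}
\medskip

We prove it by computing a Gram matrix of $V$ inside the three-boson module $M$ given by (\ref{cur}) and (\ref{model}). The latter depends on $\kappa$ and on the arbitrary number $b=b_1+b_2$.

\medskip\noindent\emph{Step 1: comparison of $V$ with $M$.} Let $\mu_m$ be the eigenvalue of $F_0E_0$ on $V_{m,0}$. On the half-line it is also the eigenvalue of $E_0F_0$ on $V_{m+1,0}$, so (\ref{r4}) fixes $\mu_m-\mu_{m+1}$. The same recursion holds in $M$, where
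\begin{equation}\label{link}
E_0|m\rangle=|m+1\rangle,\qquad F_0|m+1\rangle=c\,(\kappa s^{m+1}+\kappa^{-1}s^{-m}+b)\,|m\rangle .
\end{equation}
We can therefore choose $b$ so that $F_0E_0|m\rangle=\mu_m|m\rangle$ on the whole half-line.

Let $u\in\U$ preserve weight and degree. Write it as a sum of words in the Chevalley generators, with the raising operators on the right. On a vector of degree zero, only words in $F_0$, $K^{\pm1}$, $E_0$ contribute, and their sum is a polynomial in $K^{\pm1}$ and $F_0E_0$. Hence $u$ acts on $V_{m,0}$ by the scalar $\langle m|u|m\rangle$ computed in $M$. It follows that the pairing between the covectors $\langle m|\U$ and the vectors $\U|m\rangle$, in weight $m$ and degree $n$, has rank at most $\dim V_{m,n}\le p_2(n)$.

\medskip\noindent\emph{Step 2: a supply of vectors.} Fix $n\geq1$. The coefficient in (\ref{link}) vanishes for at most two values of $m$. Taking $m$ far enough along the half-line, we therefore have $|m-n\rangle\in\U|m\rangle$ and $\langle m+n|\in\langle m|\U$. As for the Hall--Littlewood vertex operators \cite{Jing},
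\[
E(z_1)\cdots E(z_n)|m-n\rangle=\prod_{i<j}\frac{z_i-z_j}{z_i-sz_j}\,
\exp\Bigl(\sum_{r>0}\frac{X_{-r}}r(z_1^r+\dots+z_n^r)\Bigr)|m\rangle .
\]
The prefactor is an invertible series of degree zero, and the first $n$ power sums are algebraically independent. So $\U|m\rangle$ contains every polynomial of degree at most $n$ in the $X_{-r}$, applied to $|m\rangle$. The $r$-th mode of $\log\Phi^\circ$ is a nonzero multiple of $Y_{-r}$ plus a multiple of $X_{-r}$. Hence $\U|m\rangle$ contains the span $\Pi_n$ of the $p_2(n)$ monomials of degree $n$ in the $X_{-r}$ and $Y_{-r}$. Applying $F(w)$ to $|m+1\rangle$, we see that it also contains the coefficient $\tau_n$ of $w^n$ in $T(w)|m\rangle$.

In the same way, using $\langle m+n|E(z_1)\cdots E(z_n)$, the current $\Psi$ and $\langle m-1|F(z)$, we find that $\langle m|\U$ contains the span $\Pi_n^*$ of the monomials of degree $n$ in the $X_r$ and $Y_r$, and the coefficient $\tau_n^*$ of $z^{-n}$ in $\langle m|T(z)$.

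Let $\Gamma_n$ be the Gram matrix between $(\Pi_n^*,\tau_n^*)$ and $(\Pi_n,\tau_n)$. It does not depend on $m$ and has size $p_2(n)+1$. By Step 1,
\begin{equation}\label{det}
\det\Gamma_n=0\qquad\text{for all } n\ge1 .
\end{equation}
By (\ref{XY}), its block $\Pi_n^*\times\Pi_n$ is diagonal. A diagonal entry vanishes exactly when the monomial contains some $Y_{-r}$ with $\rho^r=-1$.

\medskip\noindent\emph{Step 3: the determinant.} Suppose that $\rho^r\ne-1$ for all $r\le n$. Then (\ref{W}) defines the modes of $W$ up to order $n$. Since $Z_1$, $Z_2$ and $W$ all obey (\ref{U}), the degree $n$ part of $(T(w)-bW(w))|m\rangle$ is orthogonal to $\Pi_n^*$, and similarly for covectors. Subtracting the $W$-terms makes $\Gamma_n$ block diagonal. Thus (\ref{det}) says that
\begin{equation}\label{coef}
\langle m|T(z)T(w)|m\rangle\ \text{ and }\ b^2\langle m|W(z)W(w)|m\rangle\ \text{ have the same coefficient of } x^n,
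\end{equation}
where $x=w/z$. By (\ref{S12}), the first function is $S(x)/(1-x/s)$ with
\[
S(x)=(b^2-2s)(1-x)+s\bigl(S_{12}(x)+S_{21}(x)\bigr),\qquad S(0)=b^2 .
\]
We may assume that $\rho\ne-1$, and we distinguish three cases.

Suppose first that $b=0$. Then (\ref{coef}) for $n=1$ reads
\[
S'(0)=s(1-s)(1+\rho)(1-1/s\rho)=0,
\]
so $\rho s=1$.

Suppose next that $b\ne0$ and that $\rho^n=-1$ for some $n\ge2$, which we take minimal. The block $\Pi_n^*\times\Pi_n$ then has exactly one zero on its diagonal, at the monomial $Y_{-n}$. By (\ref{U}), the entries $\langle m|Y_n\tau_n$ and $\tau_n^*Y_{-n}|m\rangle$ are nonzero multiples of $b(s^n-s^{-n})$. Up to sign, $\det\Gamma_n$ is the product of these two entries and of the other diagonal entries of the block. This contradicts (\ref{det}).

Suppose finally that $b\ne0$ and that no power of $\rho$ equals $-1$. Then (\ref{coef}) holds for all $n$, so
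\[
S(x)=b^2(1-x/s)\exp\Bigl(-\sum_{n>0}\frac{s^n-s^{-n}}{1+\rho^{-n}}\,\frac{x^n}n\Bigr).
\]
On the other hand, $(1-\rho x)(1-x/\rho)S(x)$ is a polynomial, and $S(x)=-xS(1/x)$. Hence, for some $v\in\mathbb C^\times$,
\[
S(x)=b^2\,\frac{(1-x)(1-vx)(1-x/v)}{(1-\rho x)(1-x/\rho)} .
\]
We compare logarithms and multiply the coefficient of $x^n/n$ by $1+\rho^n$. This gives
\[
v^n+(\rho/v)^n+v^{-n}+(\rho v)^n=s^{-n}+(\rho s)^n+\rho^{2n}+\rho^{-n}\qquad(n\ge1).
\]
The two sides are therefore the power sums of the same four numbers. On each side these numbers form two pairs with product $\rho$. After replacing $v$ by $1/v$ if necessary,
\[
v\in\{s^{-1},\,\rho s\},\qquad v^{-1}\in\{\rho^2,\,\rho^{-1}\}.
\]
The four possibilities are $s=\rho^2$, $\rho s=1$, $\rho^3s=1$ and $s=1$, and the last is excluded. The proposition is proved.

\subsection{The definite lattice}

Now each degree of $V$ is finite dimensional, and the lowest degree $e(m)$ in weight $m$ grows quadratically with $m$. All the $E_n$ and $F_n$ are thus locally nilpotent, and the character of $V$ is a sum of characters of irreducible integrable highest weight modules. In particular $C=\pm q^r$ for an integer $r\ge0$, so that $\rho=s^{r+1}$, and the eigenvalues of $K$ are $\pm q^h$ with $h\in\Z$.

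We use two known results. When $q$ is not a root of unity, these irreducible modules have the Weyl--Kac characters of level $r$ \cite{Tan}. For each of them, the logarithm of $\sum_n\dim(\text{degree }n)\,e^{-n\epsilon}$ is asymptotic to $\frac{3r}{r+2}\frac{\pi^2}{6\epsilon}$ as $\epsilon\to0^+$ \cite[\S13.13]{Kac}. For $V$ the same quantity is asymptotic to $N\frac{\pi^2}{6\epsilon}$. Therefore
\[
\frac{3r}{r+2}\le N .
\]
The value $r=0$ is impossible, because it would force $K=\pm1$ on $V$. Hence $r=1$ if $N=1$, and $1\le r\le4$ if $N=2$. It remains to exclude $r=3$.

Let $r=3$. The automorphism $(E,F,\Psi,\Phi)\to(zE,z^{-1}F,C\Psi,C^{-1}\Phi)$ changes the parity of $h$ and replaces $\ell$ by $\ell+\wt$. Using it if necessary, and shifting the label $m$, we may assume that $h=2m$. The character is invariant under the affine Weyl group, so $e(-m)=e(m)$ and $e(m+3)=e(m)+2m+3$. In other words,
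\begin{equation}\label{per}
e(m)-m^2/3\quad\text{is even in $m$ and has period }3 .
\end{equation}
Every irreducible constituent has top spin $0$ or $1$. Its lowest degrees in the weights $m=1$ and $m=0$ differ by $1$ or by $0$, respectively. Hence
\begin{equation}\label{gap}
0\le e(1)-e(0)\le1 .
\end{equation}

Choose $\beta\in\Lambda$ with $\wt(\beta)=1$. If $\Lambda$ had rank one, (\ref{per}) would give $(\beta,\beta)=\frac23$, which is not an integer. So $\ker\wt=\Z\gamma$ with $d=(\gamma,\gamma)>0$. Put $\eta=(\beta,\gamma)/d$. Completing the square, we can write the values of $Q$ in weight $m$ as
\[
a(m)+\tfrac12d\,y^2,\qquad y\in y_0+m\eta+\Z,
\]
where $a(m)$ is a quadratic polynomial with leading coefficient $\frac12\bigl((\beta,\beta)-d\eta^2\bigr)$. Thus $e(m)=a(m)+\frac12d\,\|y_0+m\eta\|^2$, where $\|\cdot\|$ is the distance to $\Z$. By (\ref{per}), the polynomial $a(m)-m^2/3$ is bounded, hence constant. It follows that $\|y_0+m\eta\|$ is even in $m$ with period $3$, and that
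\[
(\beta,\beta)=\tfrac23+d\eta^2 .
\]
Since this is an integer, $2\eta\notin\Z$. Then $\|y_0+\eta\|=\|y_0-\eta\|$ gives $2y_0\in\Z$, and $\|y_0+3\eta\|=\|y_0\|$ gives $3\eta\in\Z$. Adding a multiple of $\gamma$ to $\beta$, we get $\eta=\pm\frac13$. Because $(\beta,\beta)$ is even, $d\in\{12,30,48,\dots\}$. Moreover,
\begin{equation}\label{e10}
e(1)-e(0)=\tfrac13+\tfrac d{18}\quad\text{if }y_0\in\Z,\qquad
e(1)-e(0)=\tfrac13-\tfrac d9\quad\text{if }y_0\in\tfrac12+\Z .
\end{equation}
By (\ref{gap}), the only possibility is $d=12$ and $y_0\in\Z$.

Normalize the degree so that $e(0)=0$. Then $Q=m^2/3+6y^2$ with $y\in\pm m/3+\Z$. The degrees $0$ and $1$ of $V$ consist of the spaces with
\[
\dim V_{0,0}=1,\qquad \dim V_{0,1}=2,\qquad \dim V_{\pm1,1}=1,
\]
and in the next degree $\dim V_{1,2}=2$. The level $3$ vacuum module $L$ has $\dim L_{0,1}=\dim L_{\pm1,1}=1$ and $\dim L_{1,2}=2$. So one copy of $L$ starts in degree $0$. It leaves a single vector in degree $1$, of weight $0$, and a second copy of $L$ must start there. The two copies give $\dim V_{1,2}\ge2+1$, which is a contradiction.

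To sum up, a null lattice requires two bosons and one of the levels (\ref{four}). A definite lattice requires $\rho=s^2$ if $N=1$, and $\rho\in\{s^2,s^3,s^5\}$ if $N=2$. Together with section 3, this proves the theorem.

\section{Irreducibility and the quantum parafermions}

Step 2 also describes the modules (ii)--(iv) of section 3.1. Take their Fock space to be generated by the $X_{-n}$ and the $Y_{-n}$, with only even $n$ for $Y$ when $\rho=-1$. Put $b=0$ in cases (ii) and (iii). Choose $\kappa$ so that the coefficient in (\ref{link}) never vanishes. Then each $|m\rangle$ generates the whole space. The pairing between $\Pi_n^*$ and $\Pi_n$ is nondegenerate, so every nonzero submodule contains some $|m\rangle$. These modules are therefore irreducible. A classical counterpart of this argument is found in \cite{AKR}.

At $\rho=-1$, every weight of the irreducible module has the graded dimension
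\[
\prod_{n>0}(1-t^n)^{-1}(1-t^{2n})^{-1},
\]
which is that of one and a half bosons. This is the generating function for the ranks of the blocks $\Pi_n^*\times\Pi_n$. By Steps 1 and 2 it cannot be lowered by any other realization on the null lattice $\Z$.

The $Z_k$ quantum parafermion currents of \cite{ABG} are obtained from $E$ and $F$ by removing the boson that appears in $\Psi$ and $\Phi$. At all our two-boson levels $C$ is not a root of unity, so this boson splits off by (\ref{cartan}). The parafermions then need one boson instead of the two used in \cite{ABG}. At $\rho=-1$ they involve only its even modes.

We close with the limits of the result. The evenness of $\Lambda$ was used only at level $3$. If odd integral lattices are admitted, then (\ref{gap}) and (\ref{e10}) leave exactly one further candidate, namely $d=3$ and $y_0\in\frac12+\Z$. We have not been able to decide whether it is realized. We have not treated Fock spaces that violate condition (b), algebras of higher rank, or the spin-$j$ vertex operators of the two-boson modules.

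\end{document}
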